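# Short proofs of the classification and existence theorems for uniform envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every function $X\to Y$ between two given $\mathrm{qcb}_0$-spaces admits a uniformly universal envelope if and only if $Y$ is Noetherian or $X$ has no infinite compact subset. This contains both halves of Neumann's classification, and the proof needs only one convergent sequence and one chain of open sets. We also give a short proof of his theorem that every function has a least advice bundle. It rests on the fact that gluing two $\mathrm{qcb}_0$-spaces along an arbitrary function yields a $\mathrm{qcb}_0$-space.

## 1. Known results and what is new

Envelopes, introduced in [N19], describe the continuously obtainable information about a discontinuous function. Definitions are recalled below. The principal results of Neumann's *Uniform Envelopes* [N22] are the following.

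* **Classification** [N22, Theorems 3.1 and 3.3]. All functions into $Y$ are uniformly envelopable iff all functions $2^{\mathbb N}\to Y$ are, iff $Y$ is Noetherian. All functions out of $X$ are uniformly envelopable iff $X$ has no infinite compact subset.
* **Existence** [N22, Theorem 5.2]. Every function has a least advice bundle.

I know of no proofs other than the original ones. We prove the following.

**Theorem A.** *For $\mathrm{qcb}_0$-spaces $X$ and $Y$ the following are equivalent.*

1. *Every function $X\to Y$ is uniformly envelopable.*
2. *Every function $X\to Y$ has a uniformly universal envelope.*
3. *$Y$ is Noetherian, or $X$ has no infinite compact subset.*

**Theorem B** (Neumann). *Every function $f\colon X\to Y$ between $\mathrm{qcb}_0$-spaces has a least advice bundle $\pi\colon A\to\mathcal O(Y)$. The map $\pi$ is a homeomorphism iff $f$ is uniformly envelopable.*

Theorem A gives both sufficiency statements of the classification. Its cases $X=2^{\mathbb N}$ and $Y=\mathbb N$ give the two necessity statements. It is stronger than the classification, because it decides each individual pair $(X,Y)$.

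**What is simpler.** The original classification has two separate proofs. Between them they use:

* continuum many disjoint sequences converging to one point of Cantor space, together with a cardinality bound on $Y$;
* the extraction of a convergent sequence from an infinite compact set;
* envelopes with values in the compact subsets of $\mathbb R$, related to the general theory by the Hofmann–Mislove theorem;
* a pseudobase argument showing that $X$ is countable, followed by an oracle algorithm.

Section 4 uses none of these, and one counterexample serves for both halves.

The original existence proof works in a lattice of pairs of open sets. It uses the theory of effective complete lattices from [N19] to construct a projection of this lattice. It proves injectivity of the image last, using functors between categories of envelopes and co-envelopes. We show that the lattice is the topology of a $\mathrm{qcb}_0$-space. The projection is then a pointwise union, and its image is injective by definition.

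**What is borrowed.** The criterion in Proposition 1 is Neumann's [N22, Introduction, Theorem 1.4, Lemma 2.11]. So are the use of ${\uparrow}x$ in Lemma 2, and the lattice and projection in Section 5. The gluing construction is classical [W74]. No result of [N19] or [N22] is assumed. Section 6 recovers two composition theorems of [N22] as a by-product. We do not treat the regular envelopes of [N22, §4].

## 2. Conventions

A *space* is a $\mathrm{qcb}_0$-space, that is, a $T_0$ quotient of a second-countable topological space. These form a category equivalent to that of the admissibly represented spaces [S20], called "effective $T_0$ spaces" in [N22]. A *map* is continuous, whereas a *function* need not be.

We write $\le$ for the specialisation order, extended pointwise to functions. Maps are monotone. Sierpiński space is $\Sigma=\{\bot,\top\}$, with $\{\top\}$ open.

We use three standard facts [ELS04, S20].

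* Spaces are sequential.
* The category of spaces is cartesian closed.
* The exponential $\mathcal O(X)=\Sigma^X$ is the lattice of open sets with the Scott topology. In particular, a function $\mathcal O(Y)\to\mathcal O(X)$ is continuous iff it preserves directed unions.

Maps $B\to\mathcal O(X)$ and maps $X\to\mathcal O(B)$ both correspond to open subsets of the categorical product $B\times X$. Passing from one to the other is called *transposition*. It also follows that any pointwise union of maps $B\to\mathcal O(X)$ is a map.

For a map $\varphi$, let $\varphi^*$ be the inverse image map on open sets. Define $\nu_X\colon X\to\mathcal O^2(X)$ by $\nu_X(x)=\{U:x\in U\}$, and put $\mu_X=\nu_{\mathcal O(X)}^*$.

An *injective space* is a space $M$ with maps $e\colon M\to\mathcal O(S)$ and $d\colon\mathcal O(S)\to M$ such that $de=\mathrm{id}$, for some space $S$. The map $\rho_M=d\,\nu_S^*\,e^{**}\colon\mathcal O^2(M)\to M$ satisfies $\rho_M\nu_M=\mathrm{id}$. For $M=\mathcal O(S)$ we take $d=e=\mathrm{id}$.

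## 3. The criterion

An *envelope* of a function $f\colon X\to Y$ in an injective space $L$ is a pair of maps $F\colon X\to L$ and $\xi\colon Y\to L$ with $F\le\xi f$.

The function $f$ is *uniformly envelopable* if it has an envelope $(F,\xi)$ such that for each injective $M$ there is a map $E_M\colon M^Y\to M^L$ with

$$
E_M(\varphi)\,\xi\le\varphi
\quad\text{and}\quad
G\le E_M(\varphi)\,F
\qquad\text{for all envelopes $(G,\varphi)$ of $f$ in $M$.}
\tag{1}
$$

Every map $\varphi\colon Y\to M$ occurs here, since $G$ may be constantly the least element.

A *uniform envelope* is an envelope $(F,\xi)$ with a map $u\colon L\to\mathcal O^2(Y)$ such that
$$u\xi\le\nu_Y,\qquad \rho_L\xi^{**}u\ge\mathrm{id},\qquad u\rho_L=\mu_Yu^{**}.$$
It is *uniformly universal* if (1) holds with $E_M(\varphi)=\rho_M\varphi^{**}u$. Every envelope $(F,\nu_Y)$ in $\mathcal O^2(Y)$ is uniform with $u=\mathrm{id}$, because $\mu_Y\nu_Y^{**}=\mathrm{id}$.

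For open $V\subseteq Y$ and $x\in X$ put
$$
f^\circ(V)=\operatorname{int}f^{-1}(V),
\qquad
F_f(x)=\{V\in\mathcal O(Y):x\in f^\circ(V)\}.
$$
Open sets are upward closed. So every envelope $(G,\varphi)$ in $M$ satisfies
$$
G^{-1}(W)\subseteq f^\circ(\varphi^{-1}(W))\qquad\text{for all }W\in\mathcal O(M).
\tag{2}
$$

**Proposition 1.** *The following are equivalent:*

* *(i) $f$ is uniformly envelopable;*
* *(ii) $f^\circ$ preserves directed unions;*
* *(iii) $f$ has a uniformly universal envelope.*

*Proof.* (i)⇒(ii). Consider $E=E_\Sigma\colon\mathcal O(Y)\to\mathcal O(L)$. The characteristic functions of $f^\circ(V)$ and $V$ form an envelope in $\Sigma$. By (1) and (2),
$$
f^\circ(V)\subseteq F^{-1}(E(V))\subseteq f^\circ(\xi^{-1}(E(V)))\subseteq f^\circ(V).
$$
Hence $f^\circ=F^*E$ is continuous.

(ii)⇒(iii). As the transpose of $f^\circ$, the function $F_f$ is a map into $\mathcal O^2(Y)$. Clearly $F_f\le\nu_Yf$. For any envelope $(G,\varphi)$ in $M$ we have $\varphi^{**}\nu_Y=\nu_M\varphi$, and (2) says that $\nu_MG\le\varphi^{**}F_f$. Applying $\rho_M$ to both relations gives (1) for $(F_f,\nu_Y)$.

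(iii)⇒(i). The function $\varphi\mapsto\rho_M\varphi^{**}u$ is continuous by cartesian closedness. ∎

**Remark.** For an envelope $(F,\nu_Y)$, taking $W=\{\mathcal U:V\in\mathcal U\}$ in (2) gives $F(x)\subseteq F_f(x)$ for all $x$. If this envelope is uniformly universal with $u=\mathrm{id}$, then $E_\Sigma(V)=W$, so the identity $f^\circ=F^*E$ says $F=F_f$. Conversely, $F=F_f$ implies (ii) by transposition. Thus

$$
(F,\nu_Y)\text{ is uniformly universal}\iff F=F_f,
\tag{3}
$$

and in that case it is the greatest envelope with $\xi=\nu_Y$. Together with Proposition 1, this gives [N22, Theorem 1.4].

## 4. Proof of Theorem A

Recall that $Y$ is *Noetherian* if it has no strictly increasing sequence of open sets. Compact sets need not be Hausdorff.

**Lemma 2.** *For a space $X$ the following are equivalent:*

* *(a) every compact subset is finite;*
* *(b) no sequence of distinct points converges;*
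* *(c) every point has a finite neighbourhood.*

*Proof.* (c)⇒(a) is immediate. (a)⇒(b) holds because a convergent sequence together with a limit is compact.

Assume (b), and let ${\uparrow}x$ be the intersection of all neighbourhoods of $x$. Every sequence in ${\uparrow}x$ converges to $x$, so ${\uparrow}x$ is finite. Suppose it is not open. Since $X$ is sequential, some sequence outside ${\uparrow}x$ converges to a point of ${\uparrow}x$, and hence also to $x$. By (b), it takes some value infinitely often. That value lies in every neighbourhood of $x$, so it lies in ${\uparrow}x$, a contradiction. ∎

*Proof of Theorem A.* By Proposition 1, it suffices to show that condition 3 holds iff $f^\circ$ preserves directed unions for every $f\colon X\to Y$.

Assume condition 3. Let $\mathcal D$ be a directed family of open subsets of $Y$ with union $V$, and let $x\in f^\circ(V)$. Since $f^\circ$ is monotone, we only need some $D\in\mathcal D$ with $x\in f^\circ(D)$. If $Y$ is Noetherian, then $V\in\mathcal D$. Otherwise Lemma 2 gives a finite neighbourhood $N\subseteq f^{-1}(V)$ of $x$, and the finite set $f(N)$ lies in a single $D\in\mathcal D$.

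Now assume condition 3 fails. By Lemma 2 there is a convergent sequence $x_n\to x$ of distinct points of $X$. There are also open sets $V_0\subsetneq V_1\subsetneq\cdots$ in $Y$. Choose $y_n\in V_{n+1}\setminus V_n$ and define
$$
f(x_n)=y_n,\qquad f=y_0\ \text{ elsewhere}.
$$
Then $f^\circ(\bigcup_kV_k)=X$. But $x$ lies in no $f^\circ(V_k)$, because $f(x_n)\notin V_k$ for all $n\ge k$. ∎

## 5. Proof of Theorem B

### Definitions

An *advice bundle* over $Y$ is an injective space $B$ with a map $p\colon B\to\mathcal O(Y)$ that preserves arbitrary joins and finite meets and has a continuous section. A *co-envelope* of $f$ on this bundle is a map $H\colon B\to\mathcal O(X)$ with $H\le f^\circ p$.

For any space $B$ and any map $p\colon B\to\mathcal O(Y)$, let $f^\sharp p$ be the pointwise union of all maps $H\le f^\circ p$. It is the greatest such map. On an advice bundle it is called the *principal* co-envelope.

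A co-envelope $K$ on $(A,\pi)$ *tightens* a co-envelope $H$ on $(B,p)$ *via* a map $r\colon B\to A$ if $\pi r=p$ and $Kr\ge H$. A co-envelope is *universal* if it tightens all co-envelopes of $f$.

An advice bundle $(A,\pi)$ is *least* for $f$ if the following holds for every advice bundle $(B,p)$ with $f^\sharp p$ universal. There is a unique map $r\colon B\to A$ such that $f^\sharp\pi$ tightens $f^\sharp p$ via $r$, and $f^\sharp p$ tightens $f^\sharp\pi$ via some continuous section of $r$.

### Gluing along $f$

Let $C$ be the set $X\sqcup Y$, whose open sets are
$$
(U,V):=U\sqcup V\qquad\text{with }U\in\mathcal O(X),\quad V\in\mathcal O(Y),\quad f(U)\subseteq V.
$$
This is the Artin gluing along $f^\circ$.

**Lemma 3.** *$C$ is a $\mathrm{qcb}_0$-space. For any space $B$, the maps $B\to\mathcal O(C)$ are exactly the pairs $(H,p)$ of maps $H\colon B\to\mathcal O(X)$ and $p\colon B\to\mathcal O(Y)$ with $H\le f^\circ p$.*

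*Proof.* The open sets $(U,Y)$ and $(\emptyset,V)$ show that $C$ is $T_0$.

Take quotient maps $\delta\colon X'\to X$ and $\gamma\colon Y'\to Y$ with second-countable domains. The subspace
$$
\Gamma=\{(x',y')\in X'\times Y':f(\delta x')=\gamma y'\}
$$
is second-countable, whatever $f$ is. Define a surjection
$$
q\colon X'\sqcup Y'\sqcup(\Gamma\times\Sigma)\to C
$$
by $\delta$ and $\gamma$ on the first two summands, and by $q(x',y',\bot)=\delta x'$ and $q(x',y',\top)=\gamma y'$ on the third.

The preimage of a subset $U\sqcup V$ is open in the first two summands iff $U$ and $V$ are open. In that case it is open in the third iff its $\bot$-slice is contained in its $\top$-slice, that is, iff $f(U)\subseteq V$. So $q$ is a quotient map with second-countable domain.

By the definition of the topology, a function from $C$ to a space is continuous iff its restrictions $G$ to $X$ and $\varphi$ to $Y$ are continuous and $G\le\varphi f$. Apply this to functions $C\to\mathcal O(B)$ and transpose to obtain the second claim. ∎

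### The least bundle

*Proof of Theorem B.* Let $\beta\colon\mathcal O(C)\to\mathcal O(Y)$ be the map $\beta(U,V)=V$. A *lift* of a map $p\colon B\to\mathcal O(Y)$ is a map $h\colon B\to\mathcal O(C)$ with $\beta h=p$. By Lemma 3, every $p$ has the greatest lift
$$
\hat p=(f^\sharp p,\;p).
$$

Put $P=\hat\beta$. The identity is a lift of $\beta$, so $P\ge\mathrm{id}$. Hence $P\hat p$ is a lift of $p$ above $\hat p$, and therefore
$$
P\hat p=\hat p\qquad\text{for every }p.
$$
In particular $P^2=P$. Let $A$ be the image of $P$, let $j\colon A\to\mathcal O(C)$ be the inclusion, and put $\pi=\beta j$. Every $\hat p$ takes its values in $A$.

*$(A,\pi)$ is an advice bundle.* As a retract of $\mathcal O(C)$, it is a $T_0$ quotient of a space, hence a space, and it is injective. Since $P$ is a closure operator, finite meets in $A$ are intersections, and joins are obtained by applying $P$ to unions. The map $\pi$ preserves both, since $\beta P=\beta$. The greatest lift $\sigma$ of $\mathrm{id}_{\mathcal O(Y)}$ is a continuous section.

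*We have $\hat\pi=j$.* Regard $P$ as a map onto $A$. Then $\hat\pi P$ is a lift of $\beta$, so $\hat\pi P\le jP$. Restricting to $A$ gives $\hat\pi\le j$. Equality follows because $j$ is a lift of $\pi$.

*$(A,\pi)$ is least.* Let $(B,p)$ be an advice bundle. Since $\hat\pi=j$, the co-envelope $f^\sharp\pi$ tightens $f^\sharp p$ via $r$ iff $jr$ is a lift of $p$ above $\hat p$, that is, iff $jr=\hat p$. So there is exactly one such $r$.

If $f^\sharp p$ is universal, it tightens $f^\sharp\pi$ via some map $s\colon A\to B$. Then $jrs=\hat ps$ is a lift of $\pi$ above $\hat\pi=j$. Hence $jrs=j$, so $rs=\mathrm{id}_A$.

*The last assertion.* If $f^\circ$ is continuous, then $P(U,V)=(f^\circ(V),V)$. So $\pi$ is one-to-one, with continuous inverse $\sigma$.

Conversely, $(f^\circ(V),V)$ is the greatest element of $\beta^{-1}(V)$, so $P$ fixes it and it lies in $A$. If $\pi$ is one-to-one, this element equals $\sigma(V)$, so $f^\circ$ is continuous. Proposition 1 completes the proof. ∎

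## 6. Composition

The same notation gives the composition theorems [N22, Theorems 2.13 and 5.3]. The underlying ideas here are Neumann's. Let $f\colon X\to Y$ and $g\colon Y\to Z$ be functions.

**Proposition 4.**

* *(a) Let $f$ and $g$ be uniformly envelopable. The composite envelope $F_g\bullet F_f=\mu_ZF_g^{**}F_f$ of $gf$ is uniformly universal iff $(gf)^\circ=f^\circ g^\circ$.*
* *(b) Suppose that $f$ sends open sets to open sets, or that $g$ is uniformly envelopable and $(gf)^\circ=f^\circ g^\circ$. Then $f^\sharp(g^\sharp p)=(gf)^\sharp p$ for every map $p\colon B\to\mathcal O(Z)$.*

*Proof.* (a) Unfolding the definition gives $(F_g\bullet F_f)(x)=\{W:x\in f^\circ g^\circ(W)\}$. Now apply (3).

(b) We have $f^\sharp(g^\sharp p)\le f^\circ g^\circ p\le(gf)^\circ p$, which gives "$\le$".

For the converse put $H=(gf)^\sharp p$. It suffices to find a map $K\colon B\to\mathcal O(Y)$ with $H\le f^\circ K$ and $K\le g^\circ p$. Indeed, then $K\le g^\sharp p$, and so $H\le f^\sharp(g^\sharp p)$. In the first case take $K(b)=f(H(b))$, which is continuous because direct images preserve unions. In the second case take $K=g^\circ p$. ∎

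Let $\pi_f$ and $\pi_g$ be the projections of the least advice bundles. Neumann defines the composite of their principal co-envelopes by applying $f^\sharp\pi_f$ to the greatest lift of $g^\sharp\pi_g$ along $\pi_f$. By Section 5 this composite is $f^\sharp(g^\sharp\pi_g)$. So his Theorem 5.3 is the case $p=\pi_g$ of (b).
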